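\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\length}{length}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\J{\mathbb J}
\newcommand\bZ{\breve{\mathbb Z}_p}
\newcommand\bQ{\breve{\mathbb Q}_p}
\newcommand\sS{\mathscr S}
\newcommand\bS{\mathbb S}
\newcommand\tS{\tilde{\mathbb S}}
\newcommand\SAdm{{^{\bS}\mathrm{Adm}}}
\newcommand\bL{\overline\Lambda}
\newcommand\bt{\mathbf t}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
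\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{Oort's conjecture on strata of the supersingular locus in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sS_g$ be the moduli space of principally polarized supersingular abelian varieties of dimension $g\geq2$ in characteristic $p$. For every $g$ and every $p$, we find all $a$ such that the automorphism group is generically $\{\pm1\}$ on the locus with $a$-number at least $a$. For the intersection of $\sS_g$ with any locally closed union of Ekedahl--Oort strata, we give a necessary and sufficient condition in terms of minimal isogenies. For $p=3$, the condition fails on some non-supersingular Ekedahl--Oort stratum if and only if $g\geq7$. The proofs rest on a computation of the generic endomorphism ring of the $p$-divisible group on every irreducible component of these loci.
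\end{abstract}

\section{Introduction}

Let $p$ be a prime, $k=\overline{\F}_p$ and $g\geq2$. We write $\mathscr A_g$ for the moduli space over $k$ of principally polarized abelian varieties $(A,\lambda)$ of dimension $g$, with a level structure of level at least $3$ and prime to $p$. Let $\sS_g$ be its supersingular locus. For $1\leq a\leq g$, let $\sS_{g,\geq a}\subseteq\sS_g$ be the closed subset where the $a$-number $\dim_k\operatorname{Hom}(\alpha_p,A)$ is at least $a$. The Ekedahl--Oort strata of $\mathscr A_g$ are indexed by a subset $\SAdm(\mu)$ of the Iwahori--Weyl group of $\GSp_{2g}$ (cf.\ \S\ref{ADLV}). We denote by $\sS_{g,w}$ the intersection of $\sS_g$ with the stratum of index $w$, and call $w$ \emph{supersingular} if the whole stratum lies in $\sS_g$.

We say that a locally closed subvariety $Z\subseteq\sS_g$ \emph{satisfies} (O) if $\Aut(A,\lambda)=\{\pm1\}$ on a dense open subset of $Z$. Oort \cite[Problem 4]{EMO01} conjectured that $\sS_g$ satisfies (O). This was settled for $g=2$ by Ibukiyama \cite{Ibukiyama20} and Karemaker--Pries \cite{KP19}, and for $g=3$ by Karemaker--Yobuko--Yu \cite{KYY21}. For $g=4$, see Dragutinovi\'c \cite{Dragutinovic24} and Karemaker--Yu \cite{KY24}. The latter paper also proves (O) for the maximal supersingular Ekedahl--Oort stratum when $g$ is even and $p\geq5$, and disproves it when $g$ is odd or $p=2$. Viehmann \cite{Viehmann26} proved the conjecture outside the three cases $p=2$, $g\leq4$, in which it is false. Another proof for odd $p$ is given in \cite{KY26}.

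Shimada and Takamatsu \cite[Theorem A]{ST26a} proved (O) for three kinds of smaller loci, always assuming $p\geq5$: the supersingular Ekedahl--Oort strata of maximal $\sigma$-support for even $g$, the loci $\sS_{g,w}$ with $w$ non-supersingular of positive Coxeter type, and $\sS_{g,\geq2}$ for $g\geq4$. They asked for the largest $a$-number and for the Ekedahl--Oort strata to which this extends, including when $p=2$ or $3$. In \cite{ST26b}, they computed the codimension in $\sS_g$ of the locus with extra automorphisms, which is about $g/2$. As $\sS_{g,\geq a}$ has codimension $\lfloor a^2/4\rfloor$, this yields (O) for $a$ up to about $\sqrt{2g}$.

Our first theorem answers the question on the $a$-number completely.

\begin{thm}\label{thmA}
Let $p$ be any prime, $g\geq2$ and $1\leq a\leq g$. Then $\sS_{g,\geq a}$ satisfies (O) if and only if $a\leq a_0$ or $(g,p,a)=(2,3,1)$, where $a_0$ is given by
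$$
\begin{array}{c|ccc}
 & p\geq5 & p=3 & p=2\\ \hline
g\text{ even} & g-1 & g-3 & g-5\\
g\text{ odd} & g-2 & g-2 & g-4.
\end{array}
$$
\end{thm}

The case $a=1$ is Viehmann's theorem with its three exceptions. The failures at $a=2$ for $(g,p)=(4,3)$ and $(6,2)$ agree with the exceptional codimensions in \cite[Theorem B]{ST26b}.

Our second theorem concerns Ekedahl--Oort strata. Let $\rk_w(F^i)$ be the rank of $F^i$ on the Dieudonn\'e module of $A[p]$, for $A$ in the stratum of index $w$.

\begin{thm}\label{thmB}
Let $w$ range over the elements of $\SAdm(\mu)$ with $\sS_{g,w}\neq\emptyset$.
\begin{enumerate}[(i)]
\item For supersingular $w$, the locus $\sS_{g,w}$ satisfies (O) if and only if $g$ is even, $\supp_\sigma(w)=\tS\setminus\{s_{g/2}\}$, and either $p\geq5$ or $(g,p)=(2,3)$.
\item For non-supersingular $w$, it satisfies (O) in each of the following cases:
\begin{itemize}
\item $p\geq5$;
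\item $p=3$, and $g\leq6$ or $\rk_w(F^4)\geq1$ or $w$ is of positive Coxeter type;
\item $p=2$ and $\rk_w(F^5)\geq2$.
\end{itemize}
\item If $p=3$ and $g\geq7$, or if $p=2$ and $g\geq3$, then there is a non-supersingular $w$ for which $\sS_{g,w}$ does not satisfy (O).
\end{enumerate}
\end{thm}

Together, Theorems \ref{thmA} and \ref{thmB} contain all three parts of \cite[Theorem A]{ST26a}. Both follow from one criterion. A supersingular abelian variety $A$ admits a minimal isogeny $B\to A$ from a superspecial one \cite[\S1.8]{LO98}. Let $p^{\delta(A)}$ be its degree and $u(A)$ the rank of its differential.

\begin{thm}\label{thmC}
Let $Z\subseteq\sS_g$ be a locally closed union of loci $\sS_{g,w}$. Then $Z$ satisfies (O) if and only if, on every irreducible component of $Z$, the generic values of $\delta$ and $u$ satisfy
\begin{equation}\label{criterion}
\begin{cases}
\delta\geq g/2&\text{if }p\geq5,\\
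\delta\geq g-1&\text{if }p=3,\\
\delta\geq2g,\ \text{ or }\ \delta\geq3g/2\text{ and }u\geq2&\text{if }p=2.
\end{cases}
\end{equation}
\end{thm}

For $p\leq3$, Theorem \ref{thmC} characterizes the non-supersingular $w$ for which (O) fails, but we do not obtain an explicit list of them. They form an exponentially small proportion of all strata (Remark \ref{proportion}).

As in \cite{KYY21,KY24,Viehmann26}, we let automorphisms act on the smallest superspecial lattice $\Lambda$ containing the Dieudonn\'e module. As in \cite{ST26a}, we exploit the stabilizer $\Gamma$ of an irreducible component. The new point is that $\Gamma$ acts on $\Lambda/F\Lambda$ through a group generated by pseudo-reflections. If $\gamma$ is a pseudo-reflection and $q$ is a quadratic form, then $\gamma q-q$ is a product of two linear forms, a device familiar from invariant theory \cite{Chevalley55}. Combined with irreducibility, this determines the whole generic endomorphism ring of the $p$-divisible group, uniformly in $p$ (Theorem \ref{endomorphisms}). For unpolarized $p$-divisible groups, the generic automorphism group on the full basic locus was computed by other means in \cite[\S5]{Viehmann26} and \cite{PSV26}.

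In \S\ref{preliminaries}, we describe the stabilizers and pass to Dieudonn\'e lattices. In \S\ref{generic}, we compute the generic endomorphism ring and deduce Theorem \ref{thmC}. Theorem \ref{thmB} is proved in \S\ref{EO} and Theorem \ref{thmA} in \S\ref{anumber}.

\section{Preliminaries and reformulation}\label{preliminaries}

Varieties of lattices are perfect schemes, and we identify them with their sets of $k$-points. Dieudonn\'e modules are contravariant.

\subsection{Notation}\label{notation}

Let $\bZ=W(k)$ and $\bQ=\bZ[1/p]$, with Frobenius $\sigma$. Let $(N,F,\la\ ,\ \ra)$ be the polarized supersingular isocrystal of dimension $2g$ over $\bQ$, which is unique up to isomorphism. Put $V=pF^{-1}$ and $\theta=FV^{-1}$. We have $\la Fv,v'\ra=\sigma\la v,Vv'\ra$. Let $\J^1=\Aut(N,F,\la\ ,\ \ra)$.

A \emph{Dieudonn\'e lattice} is a lattice stable under $F$ and $V$. It is \emph{superspecial} if it is also $\theta$-stable. On a $k$-vector space that is a quotient of two such lattices, $\theta$ defines an $\F_{p^2}$-structure, and the word \emph{rational} refers to this structure.

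Let $X$ be the variety of Dieudonn\'e lattices $M$ with $M^\vee=M$. For $M\in X$, the smallest superspecial lattice containing $M$ is $\Lambda(M)=\sum_i\theta^iM$. The invariants of the introduction are
\begin{gather*}
a(M)=\dim M/(FM+VM),\qquad \delta(M)=\length\Lambda(M)/M,\\
u(M)=\dim\bigl(M+F\Lambda(M)\bigr)/F\Lambda(M).
\end{gather*}
We use two known facts.
\begin{enumerate}[(a)]
\item Every superspecial lattice is an orthogonal sum of \emph{blocks}. A block of \emph{exponent} $e$ is a superspecial lattice $\Lambda_1$ with $\Lambda_1^\vee=F^e\Lambda_1$, of rank $2$ if $e$ is even and of rank $4$ if $e$ is odd. It is determined by $e$ up to isomorphism \cite[Proposition 6.1]{LO98}.
\item If $a(M)=1$, then $u(M)=1$ and $\Lambda(M)^\vee=F^{g-1}\Lambda(M)$ \cite[Lemma 3.3]{Viehmann26}. In particular, $\delta\leq1$ on $X$ when $g=2$.
\end{enumerate}

\subsection{Vertex chains}

A \emph{vertex chain} is a decreasing family of lattices $(N_t)_{t\in\Z}$ in $N$ with
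$$FN_t=VN_t=N_{t+2},\qquad N_t^\vee=N_{-1-t}.$$
Put $\gr_t=N_t/N_{t+1}$, and identify $\gr_t$ with $\gr_{t+4}$ by multiplication by $p$. If $t+t'\equiv2\pmod4$, then $p^{(2-t-t')/4}\la\ ,\ \ra$ induces a perfect pairing $(\ ,\ )\colon\gr_t\times\gr_{t'}\to k$. In particular $\gr_{-1}$ is symplectic, say of dimension $2c$. We call $c$ the \emph{type} of the chain. Then $\dim\gr_t$ is $2c$ for odd $t$ and $g-2c$ for even $t$.

For a lattice $M$, let $\gr_tM\subseteq\gr_t$ be the image of $M\cap N_t$. If $M\in X$, then
\begin{equation}\label{graded}
F\gr_tM+V\gr_tM\subseteq\gr_{t+2}M,\qquad(\gr_tM)^\perp=\gr_{-2-t}M.
\end{equation}

Let $P\subset\Sp(N)$ be the stabilizer of the chain. It is a parahoric subgroup with Frobenius $\phi(h)=FhF^{-1}$. We call $\Gamma=P^\phi=\J^1\cap P$ the \emph{group of the chain}. A \emph{pseudo-reflection} is a linear automorphism $\gamma$ with $\rk(\gamma-1)=1$.

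\begin{lemm}\label{Gamma}
\begin{enumerate}[(i)]
\item The nonzero spaces among $\gr_t$, $t\in\Z/4$, are pairwise non-isomorphic irreducible $k[\Gamma]$-modules.
\item The only $\Gamma$-stable subspaces of $N_t/N_{t+2}$ are $0$, $\gr_{t+1}$ and the whole space. Every $\Gamma$-stable Dieudonn\'e lattice is one of the $N_t$.
\item The image of $\Gamma$ in $\GL(N_t/N_{t+2})$ is generated by pseudo-reflections and fixes no nonzero quadratic form.
\item If $\gr_t\neq0$, there is $1+y\in\Gamma$ such that $yN_s\subseteq N_{s+2}$ for all $s$ and $y\colon\gr_t\to\gr_{t+2}$ is nonzero. If $t$ is even, we can arrange that $(yv,v)\neq0$ for some $v\in\gr_t$.
\end{enumerate}
\end{lemm}
\begin{proof}
The group $\Gamma$ acts on $\gr_t\oplus\gr_{t+1}$ through the full group $\Sp_{2c}(\F_{p^2})\times\mathrm U_{g-2c}(\F_p)$, whose factors act by their natural representations in odd and in even degree respectively (cf.\ \cite[Lemma 3.5.2]{Harashita10}, \cite[\S3.2]{ST26a}). These representations are absolutely irreducible. If $\gr_t\neq0$, the traces on $\gr_t$ do not all lie in $\F_p$, and their $p$-th powers are the traces on $\gr_{t+2}$. This proves (i).

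For $i\geq1$, let $P_i$ be the Moy--Prasad subgroup of those $1+y\in P$ with $yN_s\subseteq N_{s+i}$ for all $s$. For $i=1,2$, the quotient $P_i/P_{i+1}$ is the sum of the affine root spaces of degree $i$. This is the space of families $(y_t\colon\gr_t\to\gr_{t+i})_{t\in\Z/4}$ with $(yv,v')+(v,yv')=0$. By Lang's theorem, $\Gamma\cap P_i$ maps onto the set of families commuting with $F$, which is an $\F_p$-form of this space. For $i=2$, the relation expresses $y_{-1}$ in terms of $y_1$ and says that $(y_tv,v')$ is symmetric for even $t$. Since an $\F_p$-form spans, (iv) follows. For $i=1$, the relation expresses $y_{1-t}$ in terms of $y_t$. Hence every rational map $\gr_t\to\gr_{t+1}$ comes from $\Gamma\cap P_1$.

Choose a rational splitting $N_t/N_{t+2}=\gr_t\oplus\gr_{t+1}$. We have shown that the image $H$ of $\Gamma$ consists of all rational block triangular matrices with diagonal in $\Sp_{2c}(\F_{p^2})\times\mathrm U_{g-2c}(\F_p)$. This gives the first part of (ii). If $\Lambda$ is a $\Gamma$-stable Dieudonn\'e lattice and $t$ is maximal with $\Lambda\subseteq N_t$, then $\Lambda+FN_t=N_t$ by the first part. Hence $\Lambda=N_t$.

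Finite symplectic and unitary groups are generated by pseudo-reflections \cite[Chapter II]{Dieudonne71}, and so is the block unipotent part of $H$. Finally, let $\zeta\in\F_{p^2}^\times$ have order $p+1$. The scalar $\zeta$ lies in the unitary group, and the symplectic group is transitive on nonzero rational vectors. So $\zeta v\in Hv$ for every rational $v$. As $\zeta^2\neq1$, an invariant quadratic form vanishes on all rational vectors and is therefore zero.
\end{proof}

\subsection{Affine Deligne--Lusztig varieties}\label{ADLV}

We use the notation of \cite[\S2]{ST26a} for $G=\GSp_{2g}$ and $\mu=(1^{(g)},0^{(g)})$. Thus $I\subset K=G(\bZ)$ is the standard Iwahori subgroup, $\tS=\{s_0,\ldots,s_g\}$ generates the affine Weyl group $W_a$, and $\bS=\tS\setminus\{s_0\}$. In a suitable basis of $N$ we have $F=\tau\sigma$, where $\tau$ has length $0$ and $\tau s_i\tau^{-1}=s_{g-i}$. Let $\J\supset\J^1$ be the $\sigma$-centralizer of $\tau$. For $w\in W_a\tau$, put
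$$X_w(\tau)=\{xI\in G(\bQ)/I\mid x^{-1}\tau\sigma(x)\in IwI\},$$
and let $\supp_\sigma(w)$ be the smallest $\tau$-stable subset of $\tS$ containing $\supp(w\tau^{-1})$.

The set $\SAdm(\mu)$ consists of the $\mu$-admissible elements with no left descent in $\bS$. With $\pi$ the projection to $G(\bQ)/K$, the Ekedahl--Oort strata of $X$ are the sets $X^w=X\cap\pi(X_w(\tau))$ for $w\in\SAdm(\mu)$. Such a $w$ is supersingular if and only if $\supp_\sigma(w)\neq\tS$ \cite[Proposition 5.6]{GHN19}. Since $w$ has no left descent in $\bS$, every connected component of $\supp(w\tau^{-1})$ contains $s_0$. So
$$\supp(w\tau^{-1})=\{s_0,\ldots,s_{c(w)-1}\}$$
for some $c(w)\geq0$, and $w$ is supersingular if and only if $c(w)\leq g/2$.

Zhou and Zhu \cite[Proposition 3.1.4]{ZZ20} showed that the stabilizers of irreducible components of $X_w(\tau)$ are parahoric. We run their induction while keeping track of supports.

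\begin{prop}\label{stabilizer}
Let $C$ be an irreducible component of a locally closed union of strata $X^w$. Then $C$ is stable under the group of some vertex chain. If $C$ is a component of $X^w$ with $w$ supersingular, then the chain can be chosen of type $c(w)$, with $N_0\subseteq M\subseteq N_{-1}$ for all $M\in C$.
\end{prop}
\begin{proof}
Let $(L_i)$ be the decreasing lattice chain fixed by $I$, so that $L_i^\vee=L_{-i}$ and $FL_i=L_{i+g}$. For $0\leq c\leq g/2$, let $P_{(c)}$ be the standard parahoric subgroup of type $\tS\setminus\{s_c,s_{g-c}\}$. Then $\J^1\cap P_{(c)}$ is the group of the vertex chain with $N_{-1}=L_{-c}$ and $N_0=L_c$. A $\J$-translate of a vertex chain is again one after a shift of indices. Moreover, $C$ is the closure of the image of a component of some $X_w(\tau)$. So we must show that such an image is stable under a $\J$-conjugate of some $\J\cap P_{(c)}$.

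Suppose that $w\in W_a\tau$ and $J=\supp_\sigma(w)\neq\tS$. Then the components of $X_w(\tau)$ are the $\J$-translates of a Deligne--Lusztig variety $Y(w)\subseteq P_J/I$, which is stable under $\J\cap P_J$ (\cite[Proposition 2.2.1]{GH15}, cf.\ \cite[\S2.2]{ST26a}). If also $w\in\SAdm(\mu)$, then $\pi(Y(w))$ is stable under $\J\cap P_{J\cup J'}$ for any $J'\subseteq\bS$ normalized by $w$ \cite[\S2.4]{GHN24}. With $c=c(w)$, we can take $J'=\{s_{c+1},\ldots,s_{g-c-1}\}$, and then $P_{J\cup J'}=P_{(c)}$. This settles the supersingular case.

It remains to prove the following claim: if $w\in W_a\tau$ and $\supp_\sigma(w)$ omits at most one $\tau$-orbit, then every component of $X_w(\tau)$ is stable under a conjugate of some $\J\cap P_{(c)}$. We use induction on $\ell(w)$. By the previous paragraph, we may assume that $\supp_\sigma(w)=\tS$ and $X_w(\tau)\neq\emptyset$. Then $w$ is not of minimal length in its conjugacy class \cite[\S2 and Theorem 3.5]{He14}. Length-preserving conjugations by simple reflections change neither $\supp_\sigma(w)$ nor the $\J$-space $X_w(\tau)$. By \cite{HN14}, we may therefore assume that $\ell(sws)=\ell(w)-2$ for some $s\in\tS$.

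By \cite[Corollary 2.5.3]{GH10}, $X_w(\tau)$ is now $\J$-equivariantly the union of an open $\mathbb G_m$-bundle over $X_{sw}(\tau)$ and a closed $\mathbb A^1$-bundle over $X_{sws}(\tau)$. So each of its components is the closure of the preimage of a component of one of these two varieties. The $\sigma$-supports of $sw$ and $sws$ omit at most the orbit of $s$, and the induction hypothesis applies.
\end{proof}

\subsection{Reformulation}\label{reformulation}

Choose a point $A_0\in\sS_g$ and identify its polarized isocrystal with $N$. Each $M\in X$ then gives a point $A_M\in\sS_g$, related to $A_0$ by a $p$-power quasi-isogeny. By Rapoport--Zink uniformization \cite[Theorem 6.30]{RZ96}, the maps $M\mapsto A_M$ are \'etale on perfections, and finitely many of them cover $\sS_g$ (cf.\ \cite[\S2.5]{ST26a}). Let $Z$ be as in Theorem \ref{thmC}, and let $X_Z\subseteq X$ be the corresponding union of strata $X^w$. Then $Z$ satisfies (O) if and only if, for every such map and every irreducible component $C$ of $X_Z$, we have $\Aut(A_M,\lambda)=\{\pm1\}$ for general $M\in C$.

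The group $\Aut(A_M,\lambda)$ is finite and embeds into the stabilizer of $M$ in $\J^1$. We bound it with the following lemma \cite[Lemma 6.16]{KY24}.

\begin{lemm}\label{torsion}
Let $\Lambda$ be superspecial, and let $s=1,2,3$ for $p\geq5$, $p=3$, $p=2$ respectively. If $j\in\Aut(\Lambda,F)$ has finite order and $(j-1)\Lambda\subseteq F^s\Lambda$, then $j=1$.
\end{lemm}

\section{Generic endomorphisms and automorphisms}\label{generic}

In this section, $C\subseteq X$ is an irreducible locally closed subvariety stable under the group $\Gamma$ of a vertex chain. The irreducible components of $X$ are projective \cite[Proposition 2.32]{RZ96}, so $\Lambda=\sum_{M\in C}\Lambda(M)$ is a lattice. By Lemma \ref{Gamma} (ii), we can write
$$\Lambda=N_{-d},\qquad h=\dim\gr_{-d}>0.$$
Then $\Lambda^\vee=N_{d-1}\subseteq\Lambda$, so $d\geq0$. Only finitely many superspecial lattices lie between $\Lambda^\vee$ and $\Lambda$. Hence there is a $\Gamma$-stable dense open subset $C^\circ\subseteq C$ on which $\Lambda(M)=\Lambda$ and all $\dim\gr_tM$ are constant. The functions $\delta$ and $u$ are constant on $C^\circ$, and
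\begin{equation}\label{delta}
F^d\Lambda\subseteq\Lambda^\vee\subsetneq F^{d-1}\Lambda,\qquad2\delta=(d-1)g+h.
\end{equation}
The blocks of $\Lambda$ have exponents $d$ and $d-1$, with total ranks $2h$ and $2(g-h)$. We have $\Lambda^\vee\subseteq F^s\Lambda$ if and only if $2\delta\geq sg$.

\subsection{The generic endomorphism ring}

For $e\geq0$, put $\bL_e=F^e\Lambda/F^{e+1}\Lambda$, and let $T_e=\gr_{2e-d}$ be its irreducible quotient. For $M\in C^\circ$, let $U_e(M)\subseteq\bL_e$ be the image of $M\cap F^e\Lambda$. These spaces form a vector bundle on $C^\circ$. The space $U_0(M)$ has dimension $u$. It lies in no proper rational subspace of $\bL_0$, because $\Lambda(M)=\Lambda$. Let $u'\geq1$ be the dimension of its image in $T_0$.

For $x\in\End(N,F)$, define
$$\beta_x\colon\Lambda\times\Lambda\to\bQ/\bZ,\qquad\beta_x(v,v')=\la xv,v'\ra.$$
Since $M$ is self-dual, $x$ lies in $\End(M)=\End(M,F)$ if and only if $\beta_x(M,M)=0$. This subsection is devoted to the following theorem.

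\begin{theo}\label{endomorphisms}
Let $R_0$ be the set of $x\in\End(N,F)$ such that $\beta_x$ is induced by an alternating form on $\bL_0$, subject to the following conditions:
\begin{enumerate}[(i)]
\item if $u\geq2$, this form factors through $T_0\times T_0$;
\item if $u'\geq2$, it is zero for even $d$, and a multiple of $\beta_{p^{(d-1)/2}}$ for odd $d$.
\end{enumerate}
Then $\End(M)=\Z_p+R_0$ for all $M$ in a dense open subset of $C$.
\end{theo}

We first determine the linear and bilinear relations satisfied by the spaces $U_e(M)$.

\begin{lemm}\label{linear}
\begin{enumerate}[(i)]
\item A nonzero linear form on $\bL_e$ is nonzero on $U_e(M)$ for general $M\in C^\circ$.
\item Suppose that two independent linear forms on $\bL_e$ become dependent on $U_e(M)$ for all $M\in C^\circ$. Then $e=0$ and $u'=1$. If $u\geq2$, both forms factor through $T_0$.
\end{enumerate}
\end{lemm}
\begin{proof}
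The span of all $U_e(M)$ is $\Gamma$-stable. It has nonzero image in $T_e$, since $U_e(M)\supseteq F^eU_0(M)$. So it equals $\bL_e$ by Lemma \ref{Gamma} (ii), and (i) follows from the irreducibility of $C$.

Call two nonzero linear forms equivalent if they are dependent on every $U_e(M)$. By (i) and irreducibility, this is an equivalence relation, and each class together with $0$ is a subspace. The group $\Gamma$ permutes these subspaces. Let $S$ be one of dimension at least $2$. A pseudo-reflection $\gamma$ fixes a hyperplane of $\bL_e^*$ pointwise, so $\gamma S\cap S\neq0$ and $\gamma S=S$. By Lemma \ref{Gamma} (ii) and (iii), $S$ is $T_e^*$ or $\bL_e^*$. The image of $U_e(M)$ in the quotient $S^*$ of $\bL_e$ is a line.

If $e\geq1$, this line contains the images of $F^eU_0(M)$ and of $F^{e-1}VU_0(M)=\theta^{-1}F^eU_0(M)$. It is therefore rational. Then $U_0(M)$ lies in a proper rational subspace, a contradiction. So $e=0$ and $u'=1$, and $S=\bL_0^*$ forces $u=1$.
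\end{proof}

\begin{lemm}\label{bilinear}
Let $\beta$ be a bilinear form on $\bL_0\times\bL_e$.
\begin{enumerate}[(i)]
\item If $\beta$ is $\Gamma$-invariant and nonzero, then $e\equiv d-1\pmod2$ and $\beta$ is a multiple of the pairing $(\ ,\ )$ on $T_0\times T_e$.
\item Suppose that $\beta$ vanishes on $U_0(M)\times U_e(M)$ for all $M\in C^\circ$. If $e\geq1$ or $u'\geq2$, then $\beta$ is $\Gamma$-invariant. If $e=0$, then $\beta$ is alternating, and it factors through $T_0\times T_0$ when $u\geq2$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $B_e=\ker(\bL_e\to T_e)$. The only irreducible quotient of $\bL_e$ is $T_e$, which is not isomorphic to $B_0^*$ by Lemma \ref{Gamma} (i). So there is no nonzero invariant form on $B_0\times\bL_e$, and likewise none on $\bL_0\times B_e$. Now (i) follows from Lemma \ref{Gamma} (i) and Schur's lemma.

For (ii), let $\gamma\in\Gamma$ act as a pseudo-reflection on $\bL_0$, and hence on $\bL_e$. The form $\beta'=\gamma\beta-\beta$ vanishes on the product of the fixed hyperplanes, so it has rank at most $2$. It also vanishes on every $U_0(M)\times U_e(M)$. Rank $1$ is excluded by Lemma \ref{linear} (i). Suppose that $\beta'=\ell_1\otimes\ell_1'+\ell_2\otimes\ell_2'$ has rank $2$. Evaluating at a vector of $U_0(M)$ outside $\ker\ell_1$ shows that $\ell_1',\ell_2'$ are dependent on $U_e(M)$ for general $M$, hence for all $M\in C^\circ$. Symmetrically, $\ell_1,\ell_2$ are dependent on every $U_0(M)$.

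If $e\geq1$ or $u'\geq2$, Lemma \ref{linear} (ii) thus gives $\beta'=0$, and $\beta$ is invariant by Lemma \ref{Gamma} (iii). If $e=0$ and $u\geq2$, it shows that $\beta'$ factors through $T_0\times T_0$. The restrictions of $\beta$ to $B_0\times\bL_0$ and $\bL_0\times B_0$ are then invariant, and so they vanish.

Finally, let $e=0$ and $q(v)=\beta(v,v)$. The quadratic form $\gamma q-q$ vanishes on a hyperplane, so it is a product of two linear forms. It vanishes on every $U_0(M)$, so it is zero by Lemma \ref{linear} (i). Hence $q$ is invariant, and $q=0$ by Lemma \ref{Gamma} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{endomorphisms}]
For $M\in C^\circ$, the ring $\End(M)$ lies in $\End(\Lambda)$ and contains the subgroup $\operatorname{Hom}(\Lambda,\Lambda^\vee)$ of finite index. The condition $xM\subseteq M$ is closed in $M$. So for general $M$, the ring $\End(M)$ equals $R=\bigcap_{M\in C^\circ}\End(M)$. This ring is normalized by $\Gamma$.

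Each form allowed in the definition of $R_0$ vanishes on $U_0(M)\times U_0(M)$. This follows from $M=M^\vee$ if $u'\geq2$, and otherwise from the vanishing of alternating forms on lines. Hence $\Z_p+R_0\subseteq R$.

For $x\in R$, let $e(x)$ be the largest $e\geq0$ with $\beta_x(\Lambda,F^e\Lambda)\neq0$, and put $e(x)=-1$ if $\beta_x=0$. We have
\begin{equation}\label{adjoint}
\beta_x(Fv,v')=\sigma\beta_x(v,Vv').
\end{equation}
So $\beta_x(F^i\Lambda,F^l\Lambda)=0$ for $i+l>e(x)$. If $e=e(x)\geq0$, then $\beta_x$ induces a nonzero form $\bar\beta_x\colon\bL_0\times\bL_e\to p^{-1}\bZ/\bZ=k$, to which Lemma \ref{bilinear} (ii) applies. By \eqref{delta}, $e(x)\leq d-1$, and $e(p^s)=d-1-2s$ for $0\leq2s\leq d-1$. If $e(x)\leq0$, then $x\in R_0$ by Lemma \ref{bilinear}. It remains to lower $e(x)$ by subtracting an element of $\Z_p$ whenever $e=e(x)\geq1$.

In this case, Lemma \ref{bilinear} gives $e=d-1-2s$ and $\bar\beta_x=b\bar\beta_{p^s}$ for some $s\geq0$ and $b\in k$. It suffices to prove that $b\in\F_p$. By \eqref{adjoint}, we have $\beta_x=b^p\beta_{p^s}$ on $F\Lambda\times F^{e-1}\Lambda$. Take $\gamma=1+y$ as in Lemma \ref{Gamma} (iv) with $t=-d$, and put $x'=\gamma^{-1}x\gamma-x\in R$. For $v\in\Lambda$ and $v'\in F^{e-1}\Lambda$,
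\begin{align*}
\beta_{x'}(v,v')&=\beta_x(\gamma v,\gamma v')-\beta_x(v,v')\\
&=b^p\beta_{p^s}(yv,v')+b\beta_{p^s}(v,yv')=(b^p-b)\beta_{p^s}(yv,v'),
\end{align*}
where the last step uses the $\gamma$-invariance of $\beta_{p^s}$. Suppose that $b^p\neq b$. Then $e(x')=e-1$, and $\bar\beta_{x'}$ is a nonzero multiple of the form $(yv,v')$ on $T_0\times T_{e-1}$. If $e\geq2$, this contradicts the parity condition in Lemma \ref{bilinear}. If $e=1$, then $d$ is even and $\bar\beta_{x'}$ is not alternating, which contradicts the same lemma.
\end{proof}

\subsection{The generic automorphism group}

By Proposition \ref{stabilizer} and \S\ref{reformulation}, Theorem \ref{thmC} follows from the next two propositions.

\begin{prop}\label{sufficient}
Assume \eqref{criterion}. If $(A,\lambda)$ has Dieudonn\'e module $M\in C^\circ$ with $\End(M)=\Z_p+R_0$, then $\Aut(A,\lambda)=\{\pm1\}$.
\end{prop}
\begin{proof}
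Let $j\in\Aut(A,\lambda)$, and write $j=z+x$ with $z\in\Z_p$ and $x\in R_0$. Taking adjoints gives $j^{-1}=z+x^*$. Since $\beta_x$ is alternating, $\beta_{x^*}(v,v')=-\beta_x(v',v)=\beta_x(v,v')$. Thus $\beta_{j-j^{-1}}=0$, that is,
\begin{equation}\label{square}
(j^2-1)\Lambda\subseteq\Lambda^\vee.
\end{equation}

We first show that $j^2=1$. This follows from \eqref{square} and Lemma \ref{torsion}, unless $p=3$ and $\delta=g-1$. In that case $\Lambda^\vee\subseteq F\Lambda$, so the order of $j^2$ is a power of $3$. Suppose that some power $\omega$ of $j^2$ has order $3$. Then $(\omega-1)\Lambda\subseteq\Lambda^\vee$, so the self-adjoint idempotent $-\omega^{-1}(\omega-1)^2/3$ preserves $\Lambda$. Let $\Lambda_1\neq0$ be its image. On $\Lambda_1$ we have $(\omega-1)^2=-3\omega$. Comparing indices, we see that the inclusions $(\omega-1)\Lambda_1\subseteq\Lambda_1^\vee\subseteq F\Lambda_1$ are equalities. Since $\delta=g-1$, the blocks of $\Lambda$ of exponent $1$ have total rank $4$. So $\Lambda_1$ has rank $4$.

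The idempotent therefore splits off a polarized abelian surface $B_1$ from the source of the minimal isogeny. The kernel of its polarization is $B_1[F]\cong\alpha_3^2$, and $\omega$ acts trivially on this kernel. Hence $\omega$ descends to every principally polarized quotient $B_1/\alpha_3$. These quotients fill out a component of $\sS_2$. This contradicts Oort's conjecture for $(g,p)=(2,3)$, proved in \cite{Ibukiyama20,KP19}.

So $j^2=1$. Put $\epsilon=0$ for odd $p$ and $\epsilon=2$ for $p=2$, so that $2\Lambda=F^\epsilon\Lambda$. By \eqref{criterion}, we have $2\delta\geq(\epsilon+1)g$. Moreover,
\begin{equation}\label{u2}
2\delta<(\epsilon+2)g\quad\Longrightarrow\quad u\geq2\ \text{ or }\ (g,d)=(2,1).
\end{equation}
For $p=2$, this is part of \eqref{criterion}. For odd $p$, note that $\gr_{-1}M$ is Lagrangian by \eqref{graded}. So either $d=1$ and $u=g/2$, or $d=2$, $h<g$ and $u\geq1+(g-h)/2\geq2$.

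We claim that $x/2$ preserves $\Lambda$ and acts on $\bL_0$ by a scalar $b$. There are three cases.
\begin{itemize}
\item If $d\geq\epsilon+3$, then $x\Lambda\subseteq(F\Lambda)^\vee\subseteq F^{d-2}\Lambda\subseteq2F\Lambda$, and $b=0$.
\item If $d=\epsilon+2$, then $h=g$ or $u\geq2$ by \eqref{u2}. So $\beta_x$ factors through $T_0\times T_0$. Hence $x\Lambda\subseteq N_{1-d}^\vee=F^{d-1}\Lambda=2F\Lambda$, and $b=0$.
\item If $d=\epsilon+1$, then $h=g$ and $u'=u$. We have $\beta_x=b\beta_2$ for some $b\in k$. This holds by condition (ii) in Theorem \ref{endomorphisms} if $u\geq2$, and because $\dim\bL_0=2$ otherwise. As $\Lambda^\vee=2F\Lambda$, the claim follows.
\end{itemize}
The characteristic polynomial of $x/2$ is thus $(T-b)^g(T-b^p)^g$ modulo $p$. Its roots are of the form $(\pm1-z)/2$, so they lie in $\Z_p$ and $b=b^p$. All roots are then congruent modulo $p$. Hence only one sign occurs, and $j=\pm1$.
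\end{proof}

\begin{prop}\label{necessary}
If \eqref{criterion} fails, then there is a map $M\mapsto A_M$ as in \S\ref{reformulation} such that $\Aut(A_M,\lambda)\neq\{\pm1\}$ for all $M\in C$.
\end{prop}
\begin{proof}
Let $\Lambda=\Lambda_1\perp\Lambda_2$ be a decomposition into sums of blocks. Each $\Lambda_i$ is a lattice with $\Lambda_i^\vee\subseteq\Lambda_i$ in the polarized isocrystal of a power of a supersingular elliptic curve. So it is the Dieudonn\'e module of a superspecial abelian variety $B_i$ with a polarization of $p$-power degree. For any choice of such $B_i$, the quotients of $B_1\times B_2$ defined by the lattices $M\in C$ are the $A_M$ for one of the maps in \S\ref{reformulation}. It suffices to find an automorphism $j\neq\pm1$ of the polarized variety $B_1\times B_2$ with $j-1\in R_0$.

We first take $j=(-1,1)$, where $\Lambda_1\neq\Lambda$ is one block, of exponent $e$. Then $\beta_{j-1}=0$ if $e=0$, and also if $p=2$ and $e\leq2$. If $p=2$ and $e=3$, then $\beta_{j-1}$ is an alternating form on $\bL_0$, so $j-1\in R_0$ provided that $u=1$. This covers the following cases:
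\begin{itemize}
\item $2\delta<g$, for any $p$;
\item $p=2$ and $2\delta<3g$, unless $\Lambda$ is a single block, which means $(g,\delta)=(2,1)$;
\item $p=2$, $3g\leq2\delta<4g$ and $u=1$, where $g>2$ by \S\ref{notation} (b).
\end{itemize}

Two cases remain: $p=2$ with $(g,\delta)=(2,1)$, and $p=3$ with $g\leq2\delta\leq2g-4$. Put $n=2$ in the first and $n=4$ in the second. In both, $\Lambda$ has an orthogonal summand $\Lambda_1$ of rank $2n$ with $\Lambda_1^\vee=F\Lambda_1$. The supersingular elliptic curve $E$ has an automorphism $\zeta$ of order $4$ if $p=2$, and of order $3$ if $p=3$. The isogeny $1-\zeta$ has degree $p$, so its kernel is $E[F]$.

Let $H$ be the tridiagonal Hermitian $n\times n$ matrix over $\Z[\zeta]$ with $p$ on the diagonal and $1-\zeta$ just above it. This is the classical Gaussian form of $D_4$, respectively the Eisenstein form of $E_8$. Its leading principal minors are $2,2$, respectively $3,6,9,9$. Thus $H$ is positive definite and $(1-\zeta)^{-1}H\in\GL_n(\Z[\zeta])$. It defines a polarization of $E^n$ with kernel $E^n[F]$. By \S\ref{notation} (a), we may take this polarized variety as $B_1$. Then $j=(\zeta,1)$ preserves the polarization, and $(j-1)\Lambda=F\Lambda_1\subseteq\Lambda^\vee$.
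\end{proof}

\section{Ekedahl--Oort strata}\label{EO}

We recall the description of Ekedahl--Oort strata by truncations of level $1$ \cite{Viehmann14}. If one point of a stratum has polarized Dieudonn\'e module $(M,F)$, then that of every point is isomorphic to $(M,F\kappa)$ for some $\kappa\in\Sp(M)$ with $\kappa\equiv1\pmod p$.

\subsection{Strata satisfying Oort's conjecture}

\begin{proof}[Proof of Theorem \ref{thmB} (i) and (ii)]
Let $C$ be a component of $X^w$. Choose a chain as in Proposition \ref{stabilizer}, use the notation of \S\ref{generic}, and let $M\in C^\circ$.

If $w$ is supersingular, then $\Lambda$ is a member of the chain between $M$ and $N_{-1}$. Since $M/N_0$ is Lagrangian in $\gr_{-1}$, we get $\Lambda=N_{-1}$ and $\delta=c(w)\leq g/2$. So (i) follows from Theorem \ref{thmC}.

Let $w$ be non-supersingular. If $d\leq1$, then $pM\subseteq N_1\subseteq M\subseteq N_{-1}\subseteq p^{-1}M$. Every $\kappa$ as above then preserves $N_{\pm1}$, so $(F\kappa)^2N_{-1}=pN_{-1}$. This would make $w$ supersingular. Hence $d\geq2$, and \eqref{criterion} holds for $p\geq5$.

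By \eqref{delta}, we have $F^{d+2}\Lambda\subseteq pM$. So $\rk_w(F^{d+2})=0$ and $\rk_w(F^{d+1})\leq u$. If $\rk_w(F^5)\geq2$, then $d\geq5$, or $d=4$ and $u\geq2$. In either case \eqref{criterion} holds for $p=2$.

Finally, suppose that $p=3$ and \eqref{criterion} fails. Then $d=2$ and $h\leq g-4$, so $\rk_w(F^4)=0$. The space $U=\gr_{-2}M$ lies in no proper rational subspace of $\gr_{-2}$, and $FU+VU\subseteq U^\perp$ by \eqref{graded}. So $U$ is nonzero, proper and not rational. This gives $h-\dim U\geq\dim U+1$, whence $h\geq3$ and $g\geq7$. If $w$ were of positive Coxeter type, the stabilizer of $C$ would be very special \cite[Theorems 5.7 and 5.8]{SSY23}. We could then take a chain of type $0$ or $g/2$ (cf.\ \cite[\S3.2]{ST26a}), which forces $h=g$. So none of the three hypotheses for $p=3$ holds.
\end{proof}

\begin{rema}\label{proportion}
If $\varphi$ is the elementary sequence of $w$, then $\rk_w(F^{i+1})$ is the iterate $\varphi^i(g)$. The increments of $\varphi$ range over $\{0,1\}^g$. By the Chernoff bound, there is $\eta<2$ such that all but $O(\eta^g)$ sequences satisfy $\varphi(i)\geq i/3$ for every $i\geq g/27$. These have $\varphi^4(g)\geq g/81$. So for every $p$, property (O) fails for at most $O(\eta^g)$ of the loci $\sS_{g,w}$. For comparison, Muller \cite{Muller26} shows for odd $p$ that the number of non-empty ones is asymptotic to $2^{g-1}$.
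\end{rema}

\subsection{Counterexamples for $p=2$ and $p=3$}

Theorem \ref{thmB} (iii) follows from Theorem \ref{thmC} and the next proposition, applied with $c=0$ for $p=2$ and with $c=2$ for $p=3$.

\begin{prop}\label{counterexample}
Let $c\in\{0,2\}$ and $g\geq2c+3$. There is a non-supersingular $w$ such that $\sS_{g,w}\neq\emptyset$ and $\delta\leq g-c$ everywhere on $\sS_{g,w}$.
\end{prop}
\begin{proof}
We construct $M\in X$ as an orthogonal sum. The first summand has rank $6$ and $a$-number $1$. The second is superspecial of rank $2(g-2c-3)$. If $c=2$, there is a third summand, of rank $8$. To define it, take a vertex chain of type $2$ in an isocrystal of dimension $8$, and choose $v\in\gr_{-1}$ with
$$(v,\theta v)=0\neq(v,\theta^2v).$$
These conditions define the Coxeter Deligne--Lusztig variety of $\Sp_4$, which is non-empty. The third summand is the preimage in $N_{-1}$ of the Lagrangian $\mathcal L=kv+k\theta v$.

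By \S\ref{notation} (b), there is a vertex chain of type $c$ in $N$ with $N_1\subseteq M\subseteq N_{-2}$, such that $\gr_{-2}M$ is a line, $\gr_0M$ is a hyperplane and, if $c=2$, $\gr_{-1}M=\mathcal L$. In particular, $N_5\subseteq pM\subseteq N_2$ and $\length N_{-2}/M=g-c$. The first summand gives $F^3M\not\subseteq pM$. So the index $w$ of $M$ is non-supersingular, by the last assertion of Proposition \ref{stabilizer}.

Let $\kappa\in\Sp(M)$ with $\kappa\equiv1\pmod p$, and suppose that $F'=F\kappa$ is supersingular. Note that $(\kappa-1)N_{-2}\subseteq M$ and $(\kappa-1)M\subseteq N_2$. Choose $z\in N_0\setminus M$ and put $y=(\kappa-1)z\in M$. If $y\in N_0$, then $\kappa$ preserves $N_0$ and $N_{-2}$. So $N_{-2}$ is superspecial for $F'$, and $\delta(M,F')\leq g-c$ as required.

Assume that $y\notin N_0$, and put $S=F(M\setminus N_{-1})+N_1$. Then $S\subseteq M\cap N_0$ and $S\cap N_1=\emptyset$. We claim that for every $x\in S$ there is $i\in\{1,2,3\}$ with $p^{-i}F'^{\,2i+1}x\in S$. Iterating the claim gives a contradiction, since the powers of $p^{-1}F'^{\,2}$ are bounded and those of $F'$ tend to $0$.

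We have $F^2x\in N_4\setminus pM$ and $F'^{\,2}x\in F^2x+pFM$. So $p^{-1}F'^{\,2}x\in N_0\setminus M$, and
$$x_1=p^{-1}F'^{\,3}x\in\bZ^\times Fy+N_2.$$
If $y\notin N_{-1}$, then $x_1\in S$. Otherwise $c=2$, and the class $\bar y\in\gr_{-1}$ is a nonzero element of $\mathcal L$. For $x'\in N_{-1}$, we have
$$\la(\kappa-1)x',z\ra=-\la\kappa x',y\ra\equiv-\la x',y\ra\pmod{\bZ}.$$
An element of $M$ lies in $N_{-1}=N_0^\vee$ if and only if it pairs integrally with $z$. Hence
\begin{equation}\label{alternative}
F'x'\in S\ \text{ if }(\bar x',\bar y)\neq0,\qquad(\kappa-1)x'\in M\cap N_{-1}\ \text{ if }(\bar x',\bar y)=0.
\end{equation}
The element $x_2=p^{-1}F'x_1$ lies in $N_{-1}$, and $\bar x_2\in k^\times\theta\bar y$. If $(\bar y,\theta\bar y)\neq0$, the claim holds with $i=2$.

Suppose that $(\bar y,\theta\bar y)=0$. For $\bar y=b_0v+b_1\theta v$, this pairing equals $b_0b_1^{p^2}(v,\theta^2v)$. So $\bar y\in kv$ or $\bar y\in k\theta v$, and in both cases $(\bar y,\theta^2\bar y)\neq0$. By \eqref{alternative}, the element $(\kappa-1)x_2$ has a class $r\in\mathcal L$. We check that $(\theta r,\bar y)=0$. If $\bar y\in k\theta v$, this holds because $\bar y\in\theta\mathcal L$. If $\bar y\in kv$, then $x_2\in M+N_0$, so $r\in k\bar y$ and it holds again. Now $x_3=p^{-1}F'^{\,2}x_2\in N_{-1}$ has class $\theta\bar x_2+\theta r$, which is not orthogonal to $\bar y$. By \eqref{alternative}, the claim holds with $i=3$.
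\end{proof}

\section{The loci with $a$-number at least $a$}\label{anumber}

Let $X_{\geq a}=\{M\in X\mid a(M)\geq a\}$, a closed union of Ekedahl--Oort strata. By Harashita \cite[Theorem 3.15]{Harashita04}, it is equidimensional of dimension
$$D(g,a)=\left\lfloor\frac{g^2-a^2+1}{4}\right\rfloor=\sum_{s=0}^{g-a-1}\left\lfloor\frac{g-s}{2}\right\rfloor.$$
To apply Theorem \ref{thmC}, we determine which positions relative to a vertex chain can carry a family of this dimension. As in Harashita's work, this becomes a question on ranks of symmetric matrices. Let $a^*$ denote the smallest odd integer with $a^*\geq a$.

\subsection{A dimension formula}

A \emph{diagram of size $g$} is a symmetric subset $Y$ of $\{(i,l)\in\Z_{\geq1}^2\mid i+l\leq g\}$ which is closed under decreasing either coordinate. Let $\nu(Y)$ be the number of $(i,l)\in Y$ with $i+l=g$. Let $\Sigma_a(Y)$ be the variety of symmetric $g\times g$ matrices supported on $Y$ and of corank at least $a$. Recall that the symmetric $m\times m$ matrices of rank at most $r$ form an irreducible variety of dimension $\sum_{s=0}^{r-1}\max(m-s,0)$.

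\begin{lemm}\label{matrices}
For $1\leq a\leq g$, we have $\dim\Sigma_a(Y)\leq D(g,a)$. If equality holds, then $\nu(Y)\geq g-a^*$.
\end{lemm}
\begin{proof}
We use induction on $g$. The case $a=g$ is trivial, so let $a<g$. Then $D(g,a)>0$. For $0\neq\xi\in\Sigma_a(Y)$, let $l$ be the index of the last nonzero row, and let $i\leq l$ be the position of its last nonzero entry. We treat the subset with given $(i,l)$.

Suppose that $i=l$. Then $l\leq g/2$, and the subset has dimension at most $\sum_{s=0}^{g-a-1}\max(l-s,0)$. This is termwise at most $D(g,a)$. Equality forces $l=\lfloor g/2\rfloor$, and either $a=g-1$, or $g$ even and $a=g-2$. If $g$ is odd, then $g-a^*=0$. If $g$ is even, then $g-a^*=1$ and $(l,l)$ contributes to $\nu(Y)$.

Suppose that $i<l$. The principal submatrix on $\{i,l\}$ is invertible, so $a\leq g-2$. The rows $i$ and $l$ involve at most $i+l-1\leq g-1$ parameters. Together with the Schur complement $\xi'$, which has size $g-2$ and the same corank, they determine $\xi$. The correction term in $\xi'$ is supported on $[1,i]\times[1,l]$ and its transpose, and these lie in $Y$. So $\xi'$ is supported on the set $Y'$ obtained from $Y\cap[1,l-1]^2$ by deleting the $i$-th row and column and renumbering.

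A cell of $Y'$ with a coordinate less than $i$ has coordinate sum at most $(i-1)+(l-2)\leq g-3$. For any other cell, renumbering has lowered the sum by $2$. Thus $Y'$ is a diagram of size $g-2$, and our subset has dimension at most $g-1+D(g-2,a)=D(g,a)$. If equality holds, then $i+l=g$ and $\nu(Y')\geq g-2-a^*$. Counting also $(i,l)$ and $(l,i)$, we get $\nu(Y)\geq\nu(Y')+2\geq g-a^*$.
\end{proof}

Fix a vertex chain. Let $M$ be a self-dual lattice, and let $M'/pM\subset M/pM$ be Lagrangian. Any two self-dual lattice chains lie in a common apartment. So $M$ has a symplectic basis $(e_i,f_i)_{1\leq i\leq g}$ such that $M'$ is spanned by the $pe_i$ and the $f_i$, and each $N_t$ is spanned by multiples of basis vectors. We call such a basis \emph{adapted}. Let $t_i$ be the largest $t$ with $e_i\in N_t$. The corresponding integer for $f_i$ is $2-t_i$. Order the basis so that $t_1\geq\cdots\geq t_g$, and put $\bt(M,M')=(t_1,\ldots,t_g)$. The value $t$ occurs $\dim\gr_tM-\dim\gr_tM'$ times, and $\bt(M,M')$ determines the $P$-orbit of the pair.

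For $M\in X$, we put $\bt(M)=\bt(M,VM)=\bt(M,FM)$. Here $t$ occurs $\dim\gr_tM-\dim\gr_{t-2}M$ times. By \eqref{graded}, this number is unchanged under $t\mapsto-t$, so
\begin{equation}\label{symmetry}
t_i+t_{g+1-i}=0.
\end{equation}
Moreover, $t_g$ is the largest $t$ with $M\subseteq N_t$, and exactly $2c$ of the $t_i$ are odd.

Conversely, every non-increasing integer sequence $\bt$ satisfying \eqref{symmetry} occurs for some chain. Indeed, let $M$ be the self-dual superspecial lattice with basis $x_i,Fx_i$, where $F^2x_i=-px_i$ and the only nonzero pairings are given by $\la x_i,Fx_{g+1-i}\ra=1$. Then let $N_t$ be spanned by the $F^sx_i$ with $t_i+2s\geq t$.

Let $X^{\bt}_{\geq a}$ be the locally closed subset of $X_{\geq a}$ where $\bt(M)=\bt$, and put $Y(\bt)=\{(i,l)\mid t_i+t_l\geq2\}$. By \eqref{symmetry}, this is a diagram of size $g$, and
\begin{equation}\label{gaps}
\nu(Y(\bt))=\#\{i\mid t_i-t_{i+1}\geq2\}.
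\end{equation}

\begin{prop}\label{dimension}
If $\bt=\bt(M_0)$ for some $M_0\in X$, then $\dim X^{\bt}_{\geq a}=\dim\Sigma_a(Y(\bt))$.
\end{prop}
\begin{proof}
Dimensions in $P$ are taken modulo a sufficiently small subgroup $P_i$. Let $Q\subseteq P$ be the stabilizer of $M_0$, and let $S\subseteq Q$ be that of $VM_0$. The orbit $\mathcal O=Q\cdot VM_0$ consists of all $M'$ with $\bt(M_0,M')=\bt$, and it contains $FM_0$. Put
\begin{align*}
\mathcal O_a&=\{M'\in\mathcal O\mid\dim M_0/(M'+VM_0)\geq a\},\\
\widetilde X&=\{\gamma\in P\mid V\gamma M_0=\gamma VM_0,\ a(\gamma M_0)\geq a\}.
\end{align*}
The map $\gamma\mapsto\gamma M_0$ sends $\widetilde X$ onto $X^{\bt}_{\geq a}$, and its fibers are cosets of $S$. In terms of $z=\gamma^{-1}\phi(\gamma)$, the two conditions defining $\widetilde X$ read $z\in Q$ and $zFM_0\in\mathcal O_a$. The Lang map is finite and surjective, so $\dim\widetilde X=\dim\mathcal O_a+\dim S$. Hence $\dim X^{\bt}_{\geq a}=\dim\mathcal O_a$.

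Choose a basis adapted to $(M_0,VM_0)$. The Lagrangians in $M_0/pM_0$ transversal to the span of the $e_i$ are spanned by vectors $f_l+\sum_i\xi_{il}e_i$, with $\xi$ symmetric. Such a Lagrangian belongs to $\mathcal O$ exactly when $\xi_{il}=0$ for $t_i<2-t_l$. It belongs to $\mathcal O_a$ exactly when $\xi\in\Sigma_a(Y(\bt))$.

These open charts cover $\mathcal O_a$ as the basis varies. Indeed, for $M'\in\mathcal O$, the graded Lagrangians $\gr(M'/pM_0)$ and $\gr(VM_0/pM_0)$ have the same dimension in each degree. So they have a common graded Lagrangian complement, and this is spanned by the $e_i$ of a suitable adapted basis.
\end{proof}

\subsection{The main theorem for $X_{\geq a}$}

\begin{prop}\label{lower}
On every irreducible component $C$ of $X_{\geq a}$, the generic value of $\delta$ satisfies $2\delta\geq g(g-a^*)$.
\end{prop}
\begin{proof}
Take the chain of Proposition \ref{stabilizer}, and let $\bt$ be the value of $\bt(M)$ on $C^\circ$. Then $t_g=-d$ and $t_1=d$. Since $\dim C=D(g,a)$, Proposition \ref{dimension} and Lemma \ref{matrices} give $\nu=\nu(Y(\bt))\geq g-a^*$. By \eqref{gaps}, we have $d\geq\nu$. If $d>\nu$, then $2\delta>\nu g$ by \eqref{delta}. If $d=\nu$, then every difference $t_i-t_{i+1}$ is $0$ or $2$. All $t_i$ then have the same parity, so $h=g$ and $2\delta=\nu g$.
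\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $n=g-a^*$, and let $n_p=1,2,4$ for $p\geq5$, $p=3$, $p=2$ respectively. The number $a_0$ is the largest odd integer not exceeding $g-n_p$, so $a\leq a_0$ is equivalent to $n\geq n_p$. In that case (O) follows from Proposition \ref{lower} and Theorem \ref{thmC}. The case $(g,p,a)=(2,3,1)$ is \cite{Ibukiyama20,KP19}.

Assume now that $n<n_p$ and $(g,p,a)\neq(2,3,1)$. We must find a component of $X_{\geq a}$ violating \eqref{criterion}. If $a=g$, then $\delta=0$. Otherwise $0\leq n\leq3$. Put $m=\lfloor g/2\rfloor$, and choose $\bt$ from the following table, together with a chain for which it occurs.
$$
\begin{array}{c|c|c|c|c}
n&g&g-a&\bt&\length N_{t_g}/M\\ \hline
0&2m+1&1&(1^{(m)},0,(-1)^{(m)})&m\\
1&2m&1,2&(1^{(m)},(-1)^{(m)})&m\\
2&2m+1&2,3&(2^{(m)},0,(-2)^{(m)})&g\\
3&2m&3,4&(3,1^{(m-1)},(-1)^{(m-1)},-3)&3m
\end{array}
$$

In each case $\dim\Sigma_a(Y(\bt))=D(g,a)$. For $n=0,1$, the diagram is the square $[1,m]^2$, and the dimensions in rank at most $1$ and $2$ are $m$ and $2m-1$. For $n=2$, it is $[1,m+1]^2$ without the cell $(m+1,m+1)$, and the dimensions in rank at most $2$ and $3$ are $2m$ and $3m-1$. For $n=3$, it is $[1,m]^2$ with the first row and column extended to length $g-1$. On the subset $\xi_{1,g-1}\neq0$, the first row is otherwise free and the Schur complement ranges over the variety for $n=1$ in size $g-2$. This subset has dimension $g-1+D(g-2,a)=D(g,a)$.

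By Proposition \ref{dimension}, $X^{\bt}_{\geq a}$ therefore contains a dense open subset of a component of $X_{\geq a}$. On this subset $\Lambda(M)\subseteq N_{t_g}$, so $\delta$ is bounded by the last column of the table.
\begin{itemize}
\item If $n=0$, then $\delta<g/2$.
\item If $n=1$, then $p\leq3$ and $\delta\leq g/2$. When $p=3$, we have $g\geq4$, so $\delta<g-1$.
\item If $n=2$, then $p=2$ and $\delta<3g/2$.
\item If $n=3$, then $p=2$. Either $\delta<3g/2$, or $\Lambda(M)=N_{-3}$. In the second case, $\delta=3g/2$ and $u=\dim\gr_{-3}M=1$.
\end{itemize}
So \eqref{criterion} fails in every case, and Theorem \ref{thmC} shows that $\sS_{g,\geq a}$ does not satisfy (O).
\end{proof}

\end{document}
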